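\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{cor}{\bf Corollary}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prp}{\bf Proposition}
\def\Re{{\rm Re\,}}\def\res{\mathop{\rm res}}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\LL{\mathbb{L}}
\def\e{\mathfrak{e}}\def\uu{\mathfrak{u}}\def\z{\mathfrak{z}}
\def\OO{\mathcal{O}}\def\PP{\mathcal{P}}\def\TT{\mathcal{T}}
\def\RR{\mathcal{R}}\def\UU{\mathcal{U}}
\def\Proof{\noindent{\bf Proof.~}}
\def\Remark{\noindent{\bf Remark.~}}
\def\Ende{\quad{\sf q.e.d.}\medskip}
\title{Sub-normal Solutions to Systems of Algebraic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}{\bf Abstract.} A transcendental solution to
Painlev\'e's second equation has order $3$, unless it is an Airy
solution, of order $\frac32$. We prove that this reflects a general
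law. For an arbitrary rational system of differential equations,
every truncated meromorphic solution of least possible growth is an
algebraic function of solutions to a linear equation. For a class of
polynomial systems of arbitrary dimension, which contains the periodic
dressing chains of odd period, every transcendental meromorphic
solution either is of this kind or has at least twice that order.
\end{quote}}

\section{\bf Introduction and Main Results}\label{INTRO}

For Painlev\'e's second equation
 $$w''=\alpha+zw+2w^3\leqno{[{\rm II}_\alpha]}$$
growth decides whether a solution is a new function. According to
Hinkkanen and Laine \cite{HL}, only the orders $3$ and $\frac32$ occur
among the transcendental solutions. Steinmetz \cite{St1} showed that
those of order $\frac32$, the {\it sub-normal} ones, all come from
Airy's linear equation. The alternative between the orders $4$ and $2$
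for the fourth equation was announced in \cite{Hi}, and its sub-normal
solutions are studied in \cite{St2}. The argument in \cite{St1} rests
on B\"acklund transformations. For Painlev\'e equations of higher
order, lower estimates for the growth were given by Shimomura
\cite{Sh} and Sasaki \cite{Sa}.

\medskip We shall show that minimal growth forces linearity for
general systems
\begin{equation}\label{SYS}
w'=R(z,w),\qquad w=(w_1,\ldots,w_q),
\end{equation}
with rational right hand side. Solutions to (\ref{SYS}) are understood
to be meromorphic in the plane. We write $T(r,w)=\sum T(r,w_j)$, and
$n(r)$ for the number of distinct poles of $w$ in $|z|\le r$. A
solution is {\it of linear type} if there is a linear differential
equation with coefficients in $\C(z)$ such that each $w_j$ is algebraic
over the field generated over $\C(z)$ by its local solutions and their
derivatives.

Fix rational numbers $a_1,\ldots,a_q$ and $b>0$. The substitution
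$x=z^b/b$, $u_j=z^{-a_j}w_j$ turns (\ref{SYS}) into
\begin{equation}\label{BOUT}
du/dx=F(x,u).
\end{equation}
Here $F$ is rational in $u$ and $t=x^{-1/N}$, where $N$ is a common
denominator of $1/b$ and the $a_j/b$. A point $\e\in\C^q$ is a {\it
simple equilibrium} if $F$ is holomorphic and vanishes at
$(t,u)=(0,\e)$, and $\partial F/\partial u$ is invertible there. A
solution is {\it truncated} if $u$ tends to a simple equilibrium as
$x\to\infty$ in some open sector, however narrow.

\begin{thm}\label{LINEAR}
Every truncated solution to $(\ref{SYS})$ with $T(r,w)=O(r^b)$ is of
linear type.
\end{thm}

No Painlev\'e property, Lax pair, or symmetry is assumed. The growth
$r^b$ is minimal, since truncated solutions with $T(r,w)=o(r^b)$ are
rational (section \ref{AUX}).

\medskip For the second result, give $z$ the weight $1$ and $w_j$ the
weight $a_j$. A polynomial is {\it of class} $a$ if each of its
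monomials has one of the weights $a,a-b,a-2b,\ldots$ We call
(\ref{SYS}) a {\it system of Painlev\'e type} if $b>1$, all $a_j>0$,
and the following holds.
\begin{itemize}
\item[(A)] $R_j$ is a polynomial of class $a_j+b-1$. If $R_j^0$ is its
part of weight $a_j+b-1$, then $R^0(0,w)$ vanishes only at $w=0$.
\item[(B)] The Jacobian matrix of $R^0(1,\cdot)$ is invertible at each
zero of $R^0(1,\cdot)$.
\item[(C)] There is a polynomial $W(z,w)$ of class $2b-1$ such that
$W(z,w(z))$ has a simple pole at every pole of every solution, with
residue in a fixed compact subset of $(0,\infty)$.
\end{itemize}

\begin{thm}\label{TRI}
Every solution to a system of Painlev\'e type has exactly one of the
following properties:
\begin{itemize}
\item[{\rm(i)}] $w$ is rational;
\item[{\rm(ii)}] $T(r,w)\asymp n(r)\asymp r^b$, and $w$ is truncated
and of linear type;
\item[{\rm(iii)}] $\liminf\limits_{r\to\infty}n(r)/r^{2b}>0$.
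\end{itemize}
\end{thm}

Equation $[{\rm II}_\alpha]$, written as a system for $(w,w')$, is of
Painlev\'e type with $a_1=\frac12$, $a_2=1$, $b=\frac32$, and
$W=w'^2-w^4-zw^2-2\alpha w$. By \cite{UW} its solutions of linear type
are rational or Airy solutions. Thus the theorems of \cite{HL} and
\cite{St1} together form one instance of Theorem \ref{TRI}.

Examples in every even dimension $q$ are the {\it dressing chains} of
Veselov and Shabat \cite{VS},
\begin{equation}\label{CHAIN}
f_j'+f_{j+1}'=f_j^2-f_{j+1}^2+\alpha_j\quad(j\bmod q+1),
\end{equation}
normalised by $\sum\alpha_j=2$ and $\sum f_j=z$. They are equivalent
to the higher Painlev\'e systems of type $A_q^{(1)}$ of Noumi and
Yamada \cite{NY}; the case $q=2$ is Painlev\'e's fourth equation.

\begin{cor}\label{DRESS}
Let $q\ge2$ be even. A transcendental meromorphic solution to
$(\ref{CHAIN})$ either is of linear type with $n(r)\asymp r^2$, or
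satisfies $n(r)\ge cr^4$ for some $c>0$ and all large $r$.
\end{cor}

Sections \ref{RESCALE}--\ref{SECTOR} deal with systems of Painlev\'e
type. They use the re-scaling method, which Steinmetz \cite{St0}
introduced into this subject, and an argument of Bergqvist and
Rullg{\aa}rd \cite{BR}. Sections \ref{EXP}--\ref{PROOF1} are
independent of them and contain the proof of Theorem \ref{LINEAR}. The
expansions in section \ref{EXP} are a crude form of the transseries of
\'Ecalle and Costin; their connection with strings of singularities
was established by O.~and R.~D.~Costin \cite{CC}. Section \ref{AUX}
borrows the auxiliary function from transcendental number theory, and
section \ref{PROOF1} relies on theorems of Pillay and Ziegler,
Chatzidakis, and Nishioka. Theorem \ref{TRI} and Corollary \ref{DRESS}
are proved in sections \ref{PROOF2} and \ref{PROOFCOR}.

\section{\bf The Re-scaling Method}\label{RESCALE}

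In sections \ref{RESCALE}--\ref{SECTOR}, $w$ solves a system of
Painlev\'e type, $W$ stands for $W(z,w(z))$, and $\beta=b-1$. Then $F$
is a polynomial in $1/x$ and $u$ with $F(\infty,u)=R^0(1,u)$. By (B)
this map has finitely many zeros, and they are simple equilibria. The
variable $x$ ranges over the Riemann surface of the logarithm. We put
 $$\|u\|=\max_j|u_j|^{\beta/a_j},$$
and denote by $d=d(x)$ the largest radius, not exceeding $|x|/2$, of a
pole-free open disc about $x$.

\begin{lem}\label{BOUND}
For $|x|\ge2$ we have $\|u(x)\|\le C(1+1/d(x))$. In particular, the
poles have bounded multiplicities.
\end{lem}

\Proof Otherwise there are points $y_k$ with $|y_k|\ge2$ and
$\rho_k\|u(y_k)\|\to\infty$, where $\rho_k=\frac12\min\{1,d(y_k)\}$.
Let $x_k$ maximise $(\rho_k-|x-y_k|)\|u(x)\|$ on $|x-y_k|\le\rho_k$.
Then $M_k=\|u(x_k)\|\to\infty$. The functions $\uu_k(\z)$ with
components $M_k^{-a_j/\beta}u_j(x_k+\z/M_k)$ satisfy $\|\uu_k(0)\|=1$,
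and $\|\uu_k\|\le2$ on discs that exhaust the plane. Any limit
function is a bounded entire solution to $\uu'=R^0(0,\uu)$, hence a
non-zero constant. This contradicts (A).\Ende

\begin{lem}\label{NEAR}
There are $d_0>0$ and numbers $\gamma_\e,\eta_\e$ attached to the
equilibria such that, on the set $d(x)\ge d_0$, we have $u=\e+O(1/d)$
for a locally constant equilibrium $\e=\e(x)$, and
\begin{equation}\label{WAS}
W=\gamma_\e z^{2b-1}+\eta_\e z^{b-1}
 +O\big(|z|^{2b-1}d^{-8}+|z|^{-1}\big).
\end{equation}
\end{lem}

\Proof Let $d=d(x_0)$ be large, and note that $|x_0|\ge2d$. By Lemma
\ref{BOUND} and Cauchy's estimate, $u=O(1)$ and $F(x,u)=u'=O(1/d)$ on
$|x-x_0|\le d/2$. So $u$ is close to one equilibrium $\e$ on this disc.
Let $\varphi$ be the solution to $F(x,\varphi(x))=0$ which is
holomorphic at $\infty$ with value $\e$, and put $v=u-\varphi$. By (B),
 $$|v|\le C|F(x,u)|=C|u'|\le C|v'|+O(|x|^{-2}).$$
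Eight applications of Cauchy's estimate on shrinking discs give
$v(x_0)=O(d^{-8}+|x_0|^{-2})$. Since $z^{1-2b}W$ is a polynomial in
$1/x$ and $u$, (\ref{WAS}) follows.\Ende

\begin{lem}\label{CLUSTER}
Let $B$ be a closed disc not containing $0$, and let $R_k\to\infty$.
If the disc $R_kB$ contains only $o(R_k)$ poles of $u$, then for large
$k$ the concentric disc of half the radius contains none.
\end{lem}

\Proof Choose $\omega\ne0$ with $\Re\lambda\omega\ne0$ for all
eigenvalues $\lambda$ of the Jacobian matrices at the equilibria. Let
$\rho$ be the radius of $R_kB$. Consider the concentric squares with
sides parallel to $\omega$ and $i\omega$ and side length between $\rho$
and $\frac65\rho$. As there are only $o(\rho)$ poles, we can choose one
for each $k$ so that $d\to\infty$ uniformly on its boundary. There
$v=u-\e=o(1)$ for a single equilibrium $\e$.

Let $I$ be a segment parallel to $\omega$ joining two opposite sides,
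and $s=\sup_I|v|$. If $s\le1$, then $v'=\Lambda v+O(s^2)+o(1)$ on $I$,
where $\Lambda$ is the Jacobian matrix at $\e$. Integrate each spectral
component from that end of $I$ from which $e^{\lambda x}$ decreases.
This gives $s\le Cs^2+o(1)$, with $C\ge1$ independent of $I$ and $k$.
Hence $s\ne1/(2C)$ for large $k$. But $s\in[0,\infty]$ depends
continuously on $I$, and is $o(1)$ if $I$ is a side. So $v$ is bounded
on the square.\Ende

\section{\bf The Distribution of Residues}\label{RESIDUES}

We use principal branches, and write $\eta=\eta_{\e(x)}$ where
$d(x)\ge d_0$ and $\eta=0$ elsewhere. In this section $\eta$ is
regarded as a function of $z$. If there are $o(r^{2b})$ poles, their
distribution is determined by this function, which takes only finitely
many values.

\begin{prp}\label{LIMIT}
Suppose $r_k\to\infty$ and $n(2r_k)+r_k^b\le N_k=o(r_k^{2b})$. Let
$\nu_k$ be the positive measure with mass $N_k^{-1}\res_pW$ at $p/r_k$
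for each pole $p$ in $|z|\le2r_k$. Then, along a subsequence and on
the disc $|\zeta|<2$, the functions
$r_k^bN_k^{-1}\eta(r_k\zeta)\zeta^{b-1}$ converge in measure to some
$\Phi$, and $\pi\nu_k\to\bar\partial\Phi$ in the sense of
distributions.
\end{prp}

\Proof Put $\kappa=N_kr_k^{-2b}$, so that $r_k^{-b}\le\kappa\to0$, and
write
 $$V_k(\zeta)=r_k^{1-2b}W(r_k\zeta)=\kappa S_k(\zeta)+h_k(\zeta),
 \qquad S_k(\zeta)=\int\frac{d\nu_k(y)}{\zeta-y}.$$
The $h_k$ are holomorphic in $|\zeta|<2$. The $\nu_k$ have bounded
mass, so we may assume that $S_k$ converges in $L^1$ on this disc.

Fix a closed annulus $\mathcal A$ about $0$ in $0<|\zeta|<2$. On
$\mathcal A$, distances in $x$ are comparable with $r_k^b$ times
distances in $\zeta$. For $0<s\le\kappa^{-1/4}$ the part of
$\mathcal A$ where $d\le s$ therefore has area $O(\kappa s^2)$. By
Lemma \ref{BOUND}, $\log^+|V_k|\le C+C\log^+(1/d)$ on $\mathcal A$. So
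the area integrals of $\log^+|V_k|$, and hence those of $\log^+|h_k|$,
over $\mathcal A$ are bounded. By subharmonicity and the maximum
principle $(h_k)$ is locally bounded in $|\zeta|<2$, and we may assume
$h_k\to h$.

Let $E_k$ be the part of $\mathcal A$ where $d\le\kappa^{-1/4}$ or
$|S_k|\ge\kappa^{-1/2}$. Its area is $O(\kappa^{1/2})$. On
$\mathcal A\setminus E_k$ we have $V_k=h+o(1)$ and, by (\ref{WAS}),
 $$V_k=\gamma_\e\zeta^{2b-1}+r_k^{-b}\eta_\e\zeta^{b-1}+O(\kappa^2).$$
Thus the continuous function $\zeta^{1-2b}h(\zeta)$ takes only values
$\gamma_\e$ on the slit annulus, and is a constant $\gamma$. For large
$k$ it follows that $\gamma_\e=\gamma$ on $\mathcal A\setminus E_k$.
With $g_k=(h_k-h)/\kappa$ we get
\begin{equation}\label{SG}
S_k+g_k=r_k^bN_k^{-1}\eta(r_k\zeta)\zeta^{b-1}+O(\kappa)
\quad{\rm on}~\mathcal A\setminus E_k.
\end{equation}
The right hand side is bounded, while $g_k=O(1/\kappa)$ on $E_k$. The
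integral of $\log^+|g_k|$ over $\mathcal A$ is therefore
$O(1+\kappa^{1/2}\log(1/\kappa))=O(1)$. As before we may assume that
the holomorphic functions $g_k$ converge locally uniformly in
$|\zeta|<2$. Since $\bar\partial S_k=\pi\nu_k$, the assertion follows
from (\ref{SG}) with $\Phi=\lim(S_k+g_k)$.\Ende

\begin{prp}\label{GAP}
If $\liminf n(r)/r^{2b}=0$, then $n(r)=O(r^b)$ and $T(r,w)=O(r^b)$.
\end{prp}

\Proof We claim that there are $\kappa_0,C,r_0>0$ such that for
$r\ge r_0$
\begin{equation}\label{STEP}
n(2r)\le\kappa_0(2r)^{2b}\quad{\rm implies}\quad
n(r)\le2^{-2b-1}n(2r)+Cr^b.
\end{equation}
If not, there are $r_k\to\infty$ with $n(2r_k)=o(r_k^{2b})$ and
$n(r_k)>2^{-2b-1}n(2r_k)+kr_k^b$. Apply Proposition \ref{LIMIT} with
$N_k=n(2r_k)+r_k^b$. Since $r_k^b/N_k\to0$ we get $\Phi=0$, hence
$\nu_k\to0$ on $|\zeta|<2$. By (C) this contradicts
$n(r_k)\ge2^{-2b-1}N_k$.

Enlarge $r_0$ so that $Cr_0^b\le\frac12\kappa_0r_0^{2b}$. By
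(\ref{STEP}) the inequality $n(s)\le\kappa_0s^{2b}$, which holds for
arbitrarily large $s$, is then inherited by $s/2,s/4,\ldots$ as long as
these radii are at least $r_0$. Iteration gives
 $$n(\rho)\le2^{-m}\kappa_0\rho^{2b}+2C\rho^b\qquad(\rho=2^{-m}s\ge r_0).$$
For given $r\ge r_0$ choose $m$ with $r\le\rho<2r$, and let
$s\to\infty$. This yields $n(r)\le2C(2r)^b$.

By Lemma \ref{BOUND} and the area estimate in the previous proof, the
mean value of $\log^+|w_j|$ over $r\le|z|\le2r$ is $O(\log r)$. Since
the characteristic increases,
\begin{equation}\label{TN}
T(r,w_j)\le N(2r,w_j)+O(\log r).
\end{equation}
The multiplicities being bounded, this is $O(r^b)$.\Ende

\section{\bf A Sector without Poles}\label{SECTOR}

\begin{prp}\label{TRUNC}
If $n(r)=O(r^b)$, then $w$ is truncated.
\end{prp}

\Proof We now regard $\eta$ as a function of $x$ on
$\Omega:|\arg x|<\pi/4$. Given $R_k\to\infty$, apply Proposition
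\ref{LIMIT} with $r_k^b=jbR_k$ and $N_k=Cr_k^b$ for $j=1,2,\ldots$
Along a diagonal subsequence, $\eta(R_k\xi)$ converges locally in
measure on $\Omega$ to a {\it limit function} $\Psi$ with finitely many
values and $\bar\partial\Psi\ge0$. If $\Psi$ is constant near a closed
disc $B$, then $R_kB$ contains $o(R_k)$ poles along this subsequence.

Let $Y$ be the finite set of values taken by some limit function on a
set of positive area. Choose an open sector $\Omega'\subset\Omega$ with
vertex $0$, and $y_*\in Y$, such that $\Re\omega(y_*-y)\ge0$ for all
$\omega\in\Omega'$ and $y\in Y$. We claim that for every limit function
\begin{equation}\label{CONE}
\Psi=y_*~\hbox{a.e.\ on}~\xi+\Omega',\quad
\hbox{for almost every $\xi$ with}~\Psi(\xi)=y_*.
\end{equation}
Following \cite{BR}, put $G=\log(\varepsilon+\omega(y_*-\Psi))$ with
$\varepsilon>0$ and $\omega\in\Omega'$. If $\Psi$ is replaced by a
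mollification, then
 $$\Re(\bar\omega\,\bar\partial G)=
 -\bar\partial\Psi\cdot\Re\frac1{\varepsilon+\omega(y_*-\Psi)}\le0.$$
The inequality persists for $\Psi$ itself in the sense of
distributions. As $\varepsilon\to0$, $G/\log\varepsilon$ tends
boundedly to the characteristic function $\chi$ of $\{\Psi=y_*\}$. So
$\Re(\bar\omega\,\bar\partial\chi)\ge0$, that is, $\chi$ is
non-decreasing in the direction $\omega$. This proves (\ref{CONE}).

Fix a closed disc $B\subset\Omega'$, and let $\sigma(R)$ be the
proportion of $RB$ on which $\eta=y_*$. We have $sB\subset\xi+\Omega'$
for large $s$, uniformly for bounded $\xi$. Let $s_0>1$ be such that
this holds for $s\ge s_0$ and $\xi\in B$. Since $y_*\in Y$,
(\ref{CONE}) shows that $\limsup\sigma(R)=1$. It also shows that
$R_k\to\infty$, $\sigma(R_k)\ge\frac12$ and $s_0\le s_k\le s_0^2$ imply
$\sigma(s_kR_k)\to1$. So for large $R$ the inequality
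$\sigma\ge\frac12$ passes from $R$ to $[s_0R,s_0^2R]$. Hence it holds
for all large $R$, and then $\sigma(R)\to1$.

Thus every limit function equals $y_*$ on $B$. By Lemma \ref{CLUSTER}
there is a smaller disc $B'$ such that $RB'$ is free of poles for all
large $R$. So $d(x)\to\infty$ in some sector, and Lemma \ref{NEAR}
applies.\Ende

\section{\bf Exponential Expansions}\label{EXP}

In sections \ref{EXP}--\ref{PROOF1} the system (\ref{SYS}) is
arbitrary. After a translation of $u$ the simple equilibrium in
question is $0$. Let $\Lambda$ be the Jacobian matrix there. Its
eigenvalues generate an additive group $\LL\cong\Z^\ell$, on which we
fix the maximum norm $\|\mu\|$ with respect to some basis. Let $\RR$ be
the ring of rational functions of $(t,u)$ that are regular at $(0,0)$.

A real number $\theta$ is {\it generic} if $\mu e^{i\theta}$ is neither
real nor purely imaginary for $\mu\in\LL\setminus\{0\}$. This excludes
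countably many $\theta$. A {\it wide sector} about $\theta$ is a set
 $$S:\ |\arg(x-x_0e^{i\theta})-\theta|\le\tfrac\pi2+\delta
 \qquad(x_0>0,~0<\delta<\tfrac\pi4).$$
Functions that agree on some wide sector about $\theta$ are identified.

\medskip{\bf Summation.} We use the following classical result
(\cite{Br}; see \cite{Ba} for summability and Watson's lemma). A system
of the form (\ref{BOUT}) with simple equilibrium $0$ has a unique
formal solution in $t\,\C[[t]]^q$. If no eigenvalue of
$e^{i\theta}\Lambda$ is real, this series is the Gevrey asymptotic
expansion, of order one in $x$, of a solution $u_\theta$ on a wide
sector about $\theta$. A polynomial in $t$ and $u_\theta$ whose
expansion is zero vanishes identically.

Consequently every non-zero element of the differential field
 $$L_\theta=\C(t,u_\theta)\supset\C(z)$$
is asymptotic to some $cx^\rho$, $c\ne0$, on a wide sector.

Let $\theta$ be generic and
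$A_\theta=(\partial F/\partial u)(x,u_\theta)$. Decompose $\C^q$ into
the generalised eigenspaces of $\Lambda$. A substitution
$y=(I+X)\tilde y$, where $X$ has vanishing diagonal blocks, makes
$y'=A_\theta y$ block diagonal if
 $$X'=(A_\theta+A_\theta X)_{\rm off}-X(A_\theta+A_\theta X)_{\rm diag}.$$
Together with (\ref{BOUT}) this is again a system with a simple
equilibrium and with eigenvalues in $\LL$. So such an $X\to0$ exists on
a wide sector. The block belonging to the eigenvalue $\lambda$ tends to
$\lambda I$ plus a nilpotent matrix, and the latter is arbitrarily
small in a suitable norm. By Gronwall's inequality, the propagator of
this block along any segment $[s,x]$ in the sector has the form
\begin{equation}\label{PROP}
e^{\lambda(x-s)}Y_\lambda(x,s),\qquad
|Y_\lambda(x,s)|\le C_\varepsilon e^{\varepsilon|x-s|}
\quad\hbox{for all}~\varepsilon>0.
\end{equation}

\medskip{\bf Three rings.} Let $\PP_\theta$ be the smallest ring of
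functions holomorphic on wide sectors about $\theta$ such that
\begin{itemize}
\item it contains $e^{\mu x}$ for $\mu\in\LL$, and $f(t,u_\theta)$ for
$f\in\RR$;
\item if it contains the components of $g$, then it contains those of
every solution to $y'=A_\theta y+g$.
\end{itemize}
The functions satisfying some homogeneous linear differential equation
over $L_\theta$ form a ring with these two properties. Hence {\it every
element of $\PP_\theta$ satisfies such an equation.}

For a wide sector $S$, let $\OO(S)$ be the ring of those elements of
$\PP_\theta$ which are holomorphic on $S$ and $O(e^{\varepsilon|x|})$
there for every $\varepsilon>0$.

Let $\Gamma\subset\LL$ be the semigroup generated by $0$ and the
eigenvalues with $\Re\lambda e^{i\theta}<0$. A function $f$, analytic
on the far part of the ray $\arg x=\theta$, belongs to $\TT_\theta$ if
there are a finite set $\Sigma\subset\LL$, {\it one} wide sector $S$,
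and coefficients $f_\mu\in\OO(S)$, $\mu\in\Sigma+\Gamma$, such that on
the ray
\begin{equation}\label{TRANS}
f=\sum_{\Re\mu e^{i\theta}\ge-M}f_\mu(x)e^{\mu x}+O(e^{-M|x|})
\end{equation}
for every real $M$. These sums are finite. All three rings are integral
domains.

\begin{lem}\label{CARLSON}
Let $f$ be holomorphic and $O(e^{\sigma|x|})$ on a wide sector of
opening $\pi+2\delta$, and $O(e^{-M|x|})$ on its bisector. If
$M\sin\delta>\sigma>0$, then $f\equiv0$.
\end{lem}

\Proof Let $\theta=0$. The Phragm\'en--Lindel\"of indicator $h$ of $f$
is trigonometrically convex, so
$h(\pm\frac\pi2)\cos\delta\le\sigma-M\sin\delta<0$. A function of
exponential type in a half-plane which decays exponentially along the
boundary vanishes identically.\Ende

In particular, no non-zero element of $\OO(S)$ decays exponentially on
the bisector. Since the numbers $\Re\mu e^{i\theta}$ are distinct, the
coefficients with $\Re\mu e^{i\theta}>-M$ in (\ref{TRANS}) are unique,
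and the $e^{\mu x}$ are linearly independent over $\OO(S)$.

\begin{lem}\label{EXPAND}
Let $\theta$ be generic.
\begin{itemize}
\item[a.] If a solution $u$ to $(\ref{BOUT})$ tends to $0$ on the ray
$\arg x=\theta$, and if $f\in\RR$, then $f(t,u)-f(t,u_\theta)$ belongs
to $\TT_\theta$, with exponents in $\Gamma\setminus\{0\}$.
\item[b.] If $\theta'$ is generic and $|\theta'-\theta|<\pi/2$, then
$\PP_{\theta'}\subset\TT_\theta$.
\end{itemize}
\end{lem}

\Proof We may assume $\theta=0$, and write $A=A_\theta$. Let
$\Sigma\subset\LL$ be finite and contain $0$ and the eigenvalues. For
all but finitely many $\mu\in\Sigma+\Gamma$ we have
$\Re(\lambda-\mu)>0$ for every eigenvalue $\lambda$. The remaining
non-zero differences $\lambda-\mu$ are not real. So there is a wide
sector $S$ on which (\ref{PROP}) holds, with $\delta$ so small that
each non-zero difference admits a unit vector $\omega$ with
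 $$|\arg\omega|\le\tfrac\pi2-\delta,\qquad\Re(\lambda-\mu)\omega>0.$$
Note that $S+s\omega\subset S$ for $s\ge0$.

If $g\in\OO(S)^q$ and $\mu\in\Sigma+\Gamma$, then $y'=Ay+ge^{\mu x}$
has a solution in $\OO(S)^qe^{\mu x}$. This follows from (\ref{PROP})
by variation of constants: in the block $\lambda$ integrate along
$x+[0,\infty)\omega$ if $\lambda\ne\mu$, and from the vertex of $S$ if
$\lambda=\mu$. Next, if $g=O(e^{-Mx})$ on the ray and
$M\ne-\Re\lambda$ for all $\lambda$, then $y'=Ay+g$ has a solution
$O(e^{-Mx})$ there: integrate from $+\infty$ if $\Re\lambda>-M$, and
from a fixed point otherwise. Finally, the solutions to $y'=Ay$ lie in
$\sum_\lambda\OO(S)^qe^{\lambda x}$. For all but finitely many $M$ we
have thus shown:
\begin{itemize}\item[$(*)$] If $y'=Ay+g$, and if $g$ has a
representation (\ref{TRANS}) for this $M$, $S$ and $\Sigma$, then so
has $y$.
\end{itemize}
Fix $c$ with $0<c<\min|\Re\lambda|$.

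\smallskip a. The difference $v=u-u_\theta$ tends to $0$ and satisfies
$v'=(\Lambda+o(1))v$. By Perron's theorem $v=O(e^{-cx})$. Also
$v'=Av+Q(x,v)$, where $Q=O(|v|^2)$ has Taylor coefficients in $\OO(S)$.
If $v$ has a representation (\ref{TRANS}) for some $M\ge c$, with
exponents in $\Gamma\setminus\{0\}$, then $Q(x,v)$ has one for $M+c$.
By $(*)$, $v$ has one for some $M'\ge M+c/2$. By uniqueness the
coefficients with $\Re\mu>-M$ are unchanged; in particular no exponent
with $\Re\mu\ge0$ appears. Induction gives the assertion for $v$, and
Taylor's formula gives it for $f$.

\smallskip b. Every wide sector about $\theta'$ contains the far part
of our ray. By a.\ the functions $f(t,u_{\theta'})$ lie in
$\TT_\theta$, and $A_{\theta'}=A+B$, where the entries of $B$ lie in
$\TT_\theta$ and have exponents in $\Gamma\setminus\{0\}$. It remains
to consider a solution to $y'=A_{\theta'}y+g$ with
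$g\in\TT_\theta^q$. Choose $\Sigma$ and $S$ to suit $g$ and $B$. By
Gronwall's inequality, $y$ satisfies (\ref{TRANS}) with an empty sum
for some negative $M$. Repeated application of $(*)$ to
$y'=Ay+(By+g)$ raises $M$ by at least $c/2$ each time.\Ende

\section{\bf An Auxiliary Function}\label{AUX}

From now on $w$ is as in Theorem \ref{LINEAR}. By Miles' theorem
\cite{Mi}, every meromorphic function $p$ is a quotient $p_1/p_0$ of
entire functions with $T(r,p_i)\le CT(Cr,p)+O(1)$. For $p=w_j$ the
$p_i$ are therefore of exponential type in $x$. This is the only use
of the growth condition.

\begin{prp}\label{SIEGEL}
Let $\theta$ be generic. If $p=w_j$ is algebraic over $\TT_\theta$,
then it is algebraic over $\PP_\theta$.
\end{prp}

\Proof Again let $\theta=0$. Suppose $g_mp^m+\cdots+g_0=0$ with
$g_i\in\TT_\theta$ and $g_m\ne0$, and choose one $\Sigma$ and one $S$
for all $g_i$. We use large integers $K,M,J$, to be chosen in this
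order. The letter $C$ denotes constants independent of them. Consider
 $$Q=\sum_{k=0}^M\ \sum_{\|\mu\|\le M}q_{k\mu}(x)e^{\mu x}p^k$$
with more than $M^{\ell+1}$ unknown coefficients $q_{k\mu}\in\OO(S)$.
Reduction by the equation for $p$ gives
 $$g_m^MQ=\sum_{i<m}c_ip^i,\qquad
 c_i=\sum_{k,\mu}q_{k\mu}e^{\mu x}P_{ik}(g_0,\ldots,g_m),$$
where the $P_{ik}$ are homogeneous polynomials of degree $M$ over $\Z$.

The exponents of $c_i$ have the form $\nu+\gamma$ with $\|\nu\|\le CM$
and $\gamma\in\Gamma$. Since $\|\gamma\|\le C|\Re\gamma|$ on $\Gamma$,
at most $C(KM)^\ell$ of them have real part $\ge-KM$. The vanishing of
the corresponding coefficients of all $c_i$ amounts to at most
$C(KM)^\ell$ homogeneous linear equations over the integral domain
$\OO(S)$. For large $M$ they have a non-trivial solution. Then
$c_i=O(e^{-KMx})$, and so
\begin{equation}\label{SMALL}
g_m^Mp_0^MQ=O(e^{-(K-C)Mx})\quad\hbox{on the ray.}
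\end{equation}

To remove the factor $g_m^M$, write $g_m=e^{\nu x}(g+\tilde g)$, with
$0\ne g\in\OO(S)$ and $\tilde g=O(e^{-c'x})$ for some $c'>0$. The
function
 $$f=g^Jp_0^MQ$$
is holomorphic and $O(e^{CM|x|})$ on $S$. Take $J\ge M+KM/c'$. At the
points of the ray where $|g|\ge2|\tilde g|$ we have
$|g|\le2|e^{-\nu x}g_m|$, and (\ref{SMALL}) applies. At the other
points $g^J=O(e^{-KMx})$. In both cases $f=O(e^{-(K-C)Mx})$.

If $K$ was chosen with $(K-C)\sin\delta>C$, Lemma \ref{CARLSON} gives
$f=0$, hence $Q=0$. Since the exponentials are linearly independent
over $\OO(S)$, this is a non-trivial equation for $p$ over
$\PP_\theta$.\Ende

\begin{prp}\label{LOCAL}
For every generic $\theta$, the $w_j$ are algebraic over a
Picard--Vessiot extension of $L_\theta$. An element of $\C(z,w)$ which
is algebraic over every $L_\theta$ is a rational function of $z$.
\end{prp}

\Proof Choose a generic $\theta_0$ inside the sector where $u\to0$. By
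Lemma \ref{EXPAND}a, each $w_j$ is a quotient of elements of
$\TT_{\theta_0}$, hence algebraic over $\PP_{\theta_0}$. If $w_j$ is
algebraic over $\PP_{\theta'}$ and $|\theta-\theta'|<\pi/2$, then it is
algebraic over $\TT_\theta$ by Lemma \ref{EXPAND}b, and so over
$\PP_\theta$. Every generic $\theta$ is reached in finitely many such
steps. Finitely many elements of $\PP_\theta$ satisfy a common linear
equation over $L_\theta$, whose local solutions generate a
Picard--Vessiot extension.

If $p$ is algebraic over $L_\theta$, then $p=O(|x|^\rho)$ on a wide
sector about $\theta$, since the coefficients of its minimal polynomial
obey such bounds. Finitely many of these sectors cover the far part of
$0\le\arg x\le2\pi b$. A meromorphic function of $z$ with polynomial
growth is rational.\Ende

\Remark If $T(r,w)=o(r^b)$, the $p_i$ are of type zero in $x$. Lemma
\ref{CARLSON}, applied to $p_0$ times the $j$-th component of
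$u-u_{\theta_0}$, then gives $u=u_{\theta_0}$. Step by step we get
$u=u_\theta$ for all generic $\theta$, and $w$ is rational.

\section{\bf Proof of Theorem \ref{LINEAR}}\label{PROOF1}

The fields $L_\theta$ depend on the direction, and it remains to
eliminate them. We embed $K=\C(z,w)$ in a saturated differentially
closed field $\UU$, with field of constants $\mathcal C$. A bar denotes
algebraic closure in $\UU$, and $k=\overline{\C(z)}$.

\medskip{\bf Two known theorems.} Let $B\supset k$ be an algebraically
closed differential subfield of finite transcendence degree over $k$.
One says that $w$ {\it depends algebraically on constants} over $B$ if
$w$ is algebraic over $B'\mathcal C$ for some differential field
$B'\supset B$ which is algebraically independent from $BK$ over $B$. In
model theory the type of $w$ over $B$ is then called almost internal to
$\mathcal C$. This holds if $w$ is algebraic over a Picard--Vessiot
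extension of $B$: let $B'$ be generated by an independent fundamental
matrix.
\begin{itemize}
\item[(D1)] If $w$ depends algebraically on constants over $B_1$ and
over $B_2$, then it does so over $B_1\cap B_2$. Chatzidakis
\cite[\S2]{Ch} derived this from the canonical base property, which
Pillay and Ziegler \cite{PZ} proved for differential fields.
\item[(D2)] If $w$ depends algebraically on constants over $k$, and
$kK$ has the same constants as $k$, then $kK$ is algebraic over a
differential subfield $K_1\supset k$ which is contained in a strongly
normal extension of $k$. This goes back to Painlev\'e; see Nishioka
\cite{N1,N2}.
\end{itemize}
We also use Kolchin's Galois theory \cite[Ch.~VI]{Ko}. In particular,
a strongly normal extension with linear group is a Picard--Vessiot
extension.

\medskip{\bf Descent.} Call a finitely generated differential field
$L$ with $\C(z)\subset L\subset\UU$ {\it admissible} if it has finite
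transcendence degree over $\C$, its constants are $\C$, and $w$ is
algebraic over a Picard--Vessiot extension of $L$. Let $B_0$ be the
intersection of all $\bar L$ with $L$ admissible. Since $K$ is
admissible, $B_0\subset\bar K$. Counting transcendence degrees shows
that $B_0$ is already the intersection of finitely many $\bar L$. By
(D1), $w$ depends algebraically on constants over $B_0$.

By Proposition \ref{LOCAL}, each compositum $KL_\theta$ embeds in $\UU$
over $K$ so that $L_\theta$ becomes admissible, and
$K\cap B_0=\C(z)$. Now $B_0$ is stable under the automorphisms of $\UU$
over $K$, and these induce all automorphisms of $\bar K$ over $K$. So
the minimal polynomial over $K$ of any element of $B_0$ has its
coefficients in $K\cap B_0$. Therefore $B_0=k$.

The constants of $kK$ are $\C$, since this field is algebraic over a
field of meromorphic functions. So (D2) provides $K_1$ and a strongly
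normal extension $E\supset K_1$ of $k$. Its group $G$ is connected,
because $k$ is algebraically closed.

\medskip{\bf The group is linear.} Let $H$ be the subgroup fixing
$K_1$. Passing to the fixed field of the largest normal subgroup of $G$
contained in $H$, we may assume that $G$ acts faithfully on $G/H$. Then
$H$ acts faithfully on a space of jets at the base point, so it is
linear. Let $G_0$ be the largest connected linear subgroup of $G$. By
Chevalley's theorem $G/HG_0$ is an abelian variety. It is the group
over $k$ of the fixed field $K_2\subset K_1$ of $HG_0$.

Let $L$ be admissible, with Picard--Vessiot extension $E_L$. The group
of $\bar LK_2$ over $\bar L$ is a connected closed subgroup of
$G/HG_0$, hence an abelian variety. Since $K_2$ is algebraic over
$\bar LE_L$, Galois theory shows that it is algebraic over
$\bar LK_2\cap\bar LE_L$. The group of this intersection over $\bar L$
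is a quotient both of an abelian variety and of a linear group, so it
is trivial. Thus $K_2\subset\bar L$ for every admissible $L$, and
$K_2=k$. Hence $G=HG_0$ is linear, and $E$ is a Picard--Vessiot
extension of $k$.

The Picard--Vessiot extension of $K_1$ for a given equation is unique
up to isomorphism. We may therefore take $E$ to be generated by actual
local solutions. The coefficients of the equation lie in a finite
extension of $\C(z)$, so these solutions also satisfy a linear equation
over $\C(z)$. Thus $w$ is of linear type.\Ende

\section{\bf Proof of Theorem \ref{TRI}}\label{PROOF2}

The three cases exclude each other. Suppose that (iii) fails. By
Propositions \ref{GAP} and \ref{TRUNC}, $w$ is truncated, and $n(r)$
and $T(r,w)$ are $O(r^b)$. By Theorem \ref{LINEAR} it is of linear
type. If $\liminf n(r)/r^b>0$, we are in case (ii).

Otherwise $n(2r_k)=o(r_k^b)$ for some $r_k\to\infty$. Lemma
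\ref{CLUSTER}, applied to finitely many discs, gives $d(x)\ge c|x|$ on
$|z|=r_k$, $0\le\arg z\le2\pi$. By (\ref{WAS}),
 $$\sum_{|p|<r_k}\res_pW=\frac1{2\pi i}\int_{|z|=r_k}W\,dz
 =\gamma'r_k^{2b}+\eta'r_k^b+O(1),$$
where $\gamma'$ and $\eta'$ belong to a fixed finite set. The left hand
side is $o(r_k^b)$, so $\gamma'=\eta'=0$ for large $k$. By (C) there
are only finitely many poles, and (\ref{TN}) gives $T(r,w)=O(\log r)$.
Hence $w$ is rational.\Ende

\section{\bf Proof of Corollary \ref{DRESS}}\label{PROOFCOR}

Since $q+1$ is odd, (\ref{CHAIN}) can be solved for the derivatives.
Eliminating $f_0=z-f_1-\cdots-f_q$ we obtain a system (\ref{SYS}) with
$a_j=1$, $b=2$, and right hand sides of class $2$. We check (A), (B),
and (C).

The equations $R^0=0$ say that all $f_j^2$ are equal. Then
$f_j=\pm s$, and $z=\sum f_j$ is an odd multiple of $s$. For $z=0$ this
gives $s=0$, which is (A). For $z=1$ we have $s\ne0$. A vector $(v_j)$
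in the kernel of the Jacobian matrix satisfies $\sum v_j=0$ and
$f_jv_j=\tau$ for some $\tau$ and all $j$. Since $\sum1/f_j=s^{-2}$, we
get $\tau=0$, which is (B).

Write $\alpha_j=\frac2{q+1}+c_j-c_{j+1}$, and put
$g_j=f_j'-\frac1{q+1}$ and $h_j=f_j^2+c_j$. Then (\ref{CHAIN}) reads
$h_j-g_j=h_{j+1}+g_{j+1}$. Squaring and summing gives $\sum g_jh_j=0$.
Therefore
 $$W=-(q+1)\sum\big(\tfrac13f_j^3+c_jf_j\big)\quad\hbox{satisfies}\quad
 W'=-\sum(f_j^2+c_j),$$
and $W$ is of class $3$.

All poles are simple, for otherwise the leading Laurent coefficients
would form a non-trivial zero of $R^0(0,\cdot)$. The residues $\rho_j$
of the $f_j$ satisfy
$(\rho_j+\rho_{j+1})(\rho_j-\rho_{j+1}+1)=0$. So each step from
$\rho_j$ to $\rho_{j+1}$ is a change of sign or an increase by one.
Going round the cycle gives $\rho_j=\pm\rho_j+m$, where the integer $m$
has the parity of the number of increases, and $|m|\le q+1$. An even
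number of sign changes would make $m$ both odd and zero. Hence the
number of sign changes is odd, $m$ is even, and $\rho_j=m/2$ is an
integer. Thus $W$ has a simple pole whose residue $\sum\rho_j^2$ is a
bounded positive integer. This is (C), and Theorem \ref{TRI}
applies.\Ende

\section{\bf An Outlook}\label{OUTLOOK}

Three questions are not settled here. Theorem \ref{LINEAR} gives an
algebraic expression in solutions to a linear equation; for
$[{\rm II}_\alpha]$ the expression is rational, and one may ask whether
this is always so. Theorem \ref{TRI} gives no upper bound in case
(iii), where $n(r)=O(r^{2b})$ is known for the first, second, and
fourth Painlev\'e equations \cite{St0}. Finally, condition (C) plays no
part in Theorem \ref{LINEAR}, and we do not know whether the gap
between the orders $b$ and $2b$ persists without it.

\end{document}
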